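# Late-time zeros of the string order parameter in long-range superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies disagree on whether zeros of the string order parameter track the cusps of the Loschmidt return rate after a quench. We derive the exact late-time relation for the Kitaev chain with power-law hopping and pairing. For a nonresonant quench with $p$ critical momenta, the zeros obey a secular equation built from the $p$ critical energies and a fixed unitary $p\times p$ matrix. One critical momentum gives one zero per cusp. With several, the rate of zeros lies between the alternating sum and the sum of the cusp rates, and it equals the sum only when channels of opposite slope decouple. For an explicit family of doubly critical quenches, we prove that the number of zeros per cusp tends to zero at the dynamical critical point. We also find quenches with at least four critical momenta, which the existing phase diagram omits.

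## I. Introduction

A dynamical quantum phase transition (DQPT) is a nonanalyticity of the Loschmidt return rate after a quench [1]. The return probability is exponentially small in the system size, so a more accessible witness is desirable. Budich and Heyl proposed the zeros of the string order parameter (SOP) for this role [2].

Long-range couplings provide a sharp test, because they allow two [3] or three [4] critical momenta, each with its own sequence of cusps. Uhrich, Defenu, Jafari and Halimeh [5] classified these phases for general hopping and pairing exponents. Their numerics showed as many SOP zeros as cusps in the singly and doubly critical phases, and left the triply critical phase unresolved. More recently, Bhattacharyya, Głodzik and Sedlmayr [6] concluded from numerics on finite-range chains that no general connection exists. A similar mismatch is known for entanglement-spectrum crossings [7].

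Analytic work concerns nearest-neighbor chains. Calabrese, Essler and Fagotti conjectured that the Ising order parameter oscillates at the energy of the single critical mode [8]. Granet, Dreyer and Essler expressed the XY order parameter as a Fredholm Pfaffian [9]. We know of no late-time law for the zeros when there are several critical momenta.

Here we prove such a law for all exponents $\alpha,\beta>1$, under a nonresonance condition that we show to be generic in broad regimes. Splitting modes by the sign of their velocity is an idea of Deift and Zhou [10]. The final equation has the form of the secular equation of a quantum graph [11], and we count its roots by the torus average of Barra and Gaspard [12].

Sections II and III introduce the model and its DQPTs. Section IV extends the dynamical phase diagram. Section V turns the SOP into a scattering problem, Sec. VI presents the results, and Sec. VII concludes. Two proofs are placed in appendices.

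## II. Model

We study the infinite chain

$$H=-\sum_{j}\sum_{r\ge1}\Big(\frac{f_j^\dagger f_{j+r}}{\zeta(\alpha)r^{\alpha}}+\frac{f_j^\dagger f_{j+r}^\dagger}{\zeta(\beta)r^{\beta}}+\text{H.c.}\Big)-h\sum_j(1-2f_j^\dagger f_j),\tag{1}$$

with $\alpha,\beta>1$. Put $z=e^{ik}$, $x=\cos k$ and $d\mu_\alpha=(-\ln w)^{\alpha-1}dw/[\Gamma(\alpha)\zeta(\alpha)]$. The Fourier transforms of the couplings are

$$J=\frac{\operatorname{Re}\mathrm{Li}_\alpha(z)}{\zeta(\alpha)}=\int_0^1\frac{(x-w)\,d\mu_\alpha}{1-2xw+w^2},\qquad \Delta=\frac{\operatorname{Im}\mathrm{Li}_\beta(z)}{\zeta(\beta)}=\int_0^1\frac{\sin k\;d\mu_\beta}{1-2xw+w^2}.\tag{2}$$

Both are Hölder continuous on the circle and analytic for $k\ne0$. Equation (2) gives $dJ/dx>0$, and $\Delta>0$ on $(0,\pi)$. Hence $q=J-h+i\Delta$ winds once around the origin exactly when $h$ lies in the topological interval $I=(2^{1-\alpha}-1,\,1)$.

With $\phi_j^\pm=f_j^\dagger\pm f_j$, the spinor $\Psi_j=(\phi_j^-,\phi_{j+1}^+)$ obeys $i\dot\Psi=\mathbf H\Psi$, where $\mathbf H$ has the symbol

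$$\mathbf H=2\begin{pmatrix}0&z\bar q\\ q/z&0\end{pmatrix}.\tag{3}$$

We quench from the ground state at $h_i\in I$ to a value $h_f$ that is not an endpoint of $I$. The final dispersion is $\varepsilon=2|q_f|$.

## III. Dynamical quantum phase transitions

Let $c$ and $s$ be the cosine and sine of $\arg q_i-\arg q_f$:

$$c=\frac{N}{|q_iq_f|},\qquad s=\frac{(h_i-h_f)\Delta}{|q_iq_f|},\qquad N=(J-h_i)(J-h_f)+\Delta^2 .\tag{4}$$

We will also use the identity

$$\varepsilon^2/4=N+(h_i-h_f)(J-h_f).\tag{5}$$

The return rate is $-\int_0^\pi\frac{dk}{2\pi}\ln(1-s^2\sin^2\varepsilon t)$ [1,5]. The critical momenta are the zeros $k_1<\dots<k_p$ of $c$ in $(0,\pi)$. With $\varepsilon_j=\varepsilon(k_j)$, the cusps occur at the times $(n+\frac12)\pi/\varepsilon_j$. Their mean rate is

$$\nu_{\rm cusp}=\frac1\pi\sum_j\varepsilon_j .\tag{6}$$

Call the quench *regular* if $c'(k_j)\neq0$ and $\varepsilon'(k_j)\ne0$ for all $j$. The signs $\chi_j=\operatorname{sgn}c'(k_j)$ then alternate.

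At fixed $h_f$, regularity excludes only countably many $h_i$. Indeed, $k$ is critical when $h_i=J+\Delta^2/(J-h_f)$, and neither this analytic function nor $\varepsilon$ is constant. (Along $k=\pi+i\kappa$, the relation $\mathrm{Li}_\alpha(-e^\kappa)\sim-\kappa^\alpha/\Gamma(\alpha+1)$ shows that $\varepsilon^2$ diverges or tends to zero.)

The set $Z_0=\{0\}\cup\{\varepsilon'=0\}$ is closed and countable. For a regular quench, $c\ne0$ on $Z_0$.

## IV. Dynamical phase diagram

For $h_i=0$, Ref. [5] finds at most three critical momenta, and at most two when $\beta<2$ and $\alpha<2\beta-1$. Both bounds fail, so the theory of the SOP must allow general $p$.

**Proposition 1.** *There is a nonempty open set of exponents, with $\beta<2$ and $\alpha<2\beta-1$, on which quenches from $h_i=0$ have $p\ge4$ for $h_f$ just below $1$, and $p\geq3$ for $h_f$ just above $1$.*

*Proof.* Where $J>0$, the momentum $k$ is critical when $h_f=h_*(k):=J+\Delta^2/J$. We have $h_*(0)=1$, and $h_*\to\infty$ as $J\downarrow0$. For $1<\alpha<3$ and $1<\beta<2$,

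$$J=1-Ak^{\alpha-1}+O(k^2),\qquad\Delta=Bk^{\beta-1}+Dk+O(k^3),$$

where

$$A=\frac{\pi}{2\Gamma(\alpha)\zeta(\alpha)|\cos\frac{\pi\alpha}2|},\qquad B=\frac{\pi}{2\Gamma(\beta)\zeta(\beta)\sin\frac{\pi\beta}2},\qquad D=\frac{\zeta(\beta-1)}{\zeta(\beta)}<0 .$$

On the line $\alpha=2\beta-1$ with $\frac32\le\beta<2$, this gives

$$h_*-1=(B^2-A)k^{2\beta-2}+2BDk^\beta+O(k^2).\tag{7}$$

At $\beta=\frac32$ we have $B^2=2\pi/\zeta(\frac32)^2<3/\pi=A$, because $\zeta(\frac32)>2.6$. As $\beta\to2$, $B^2$ has a double pole and $A$ a simple one. So $B^2-A$ has a largest root $\beta_0\in(\frac32,2)$.

At $\beta_0$, Eq. (7) gives a small $\kappa_3$ with $h_*(\kappa_3)<1$. Increase $\beta$ slightly along the line. This inequality persists, and there is now $\kappa_2<\kappa_3$ with $h_*(\kappa_2)>1$. Next decrease $\alpha$ slightly. Both inequalities persist, and the term $-Ak^{\alpha-1}$ now gives $\kappa_1<\kappa_2$ with $h_*(\kappa_1)<1$.

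The three inequalities hold on an open set of exponents. Counting the sign changes of $h_*-h_f$ proves the claim. ∎

## V. String order parameter

### A. Reduction to a Toeplitz operator

The SOP of Refs. [2,5], for an infinitely long string, is

$$\mathcal M(t)=\lim_{m-l\to\infty}\Big|\Big\langle\phi_l^-\prod_{j=l+1}^{m-1}(\phi_j^+\phi_j^-)\,\phi_m^+\Big\rangle_t\Big| .$$

The string is the product of all components of $\Psi_l,\dots,\Psi_{m-1}$. By Wick's theorem, its squared modulus is the modulus of a block Toeplitz determinant with symbol

$$\Phi_t=e^{-it\mathbf H_f}\,\frac{\mathbf H_i}{2|q_i|}\,e^{it\mathbf H_f},\qquad\Phi_t^2=1,\qquad\det\Phi_t=-1 .$$

Let $\mathcal H_+$ and $\mathcal H_-$ be the spaces of $\mathbb C^2$-valued $L^2$ functions with nonnegative and negative frequencies. Let $T(\Phi)$ be the compression of $\Phi$ to $\mathcal H_+$.

We use the following form of the Szegő–Widom theorem [13]. Suppose the Fourier coefficients of a symbol satisfy $\sum\|\Phi_n\|<\infty$ and $\sum|n|\|\Phi_n\|^2<\infty$, and $\det\Phi$ is a unimodular constant. Then the moduli of its Toeplitz determinants converge to $|\det T(\Phi)T(\Phi^{-1})|$. The summability conditions hold for $q$ because $\alpha,\beta>1$, and they survive the holomorphic functional calculus. Therefore

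$$\mathcal M(t)^2=\det T(\Phi_t)^2 .\tag{8}$$

Let $\mathcal Z$ be the set of complex $t$ for which $T(\Phi_t)$ has a kernel. Its real points are the zeros of $\mathcal M$. It is discrete, because $q_i/z$ has winding number zero and so $T(\Phi_0)$ is invertible. It is symmetric under conjugation, because $T(\Phi_t)^\dagger=T(\Phi_{\bar t})$ and the index is zero.

The reflection $(Ru)(z)=z^{-1}\sigma_1u(1/z)$ exchanges $\mathcal H_\pm$ and commutes with $\Phi_t$. Also, $\Phi_t=\sigma_1$ at $z=\pm1$.

**Lemma 1.** *For $n\geq 0$, the space $\mathcal K_n^+=\{U\in z^{-n}\mathcal H_+:\Phi_tU=RU\}$ has dimension at least $2n$. Its elements are Hölder continuous and vanish at $z=-1$. Moreover, $\mathcal K_0^+\neq0$ exactly when $t\in\mathcal Z$.*

*Proof.* The space $\mathcal K_n=\{U\in z^{-n}\mathcal H_+:\Phi_tU\in z^n\mathcal H_-\}$ is isomorphic to the kernel of $T(z^{-2n}\Phi_t)$, which has index $4n$. For an invertible Hölder symbol, such a kernel consists of Hölder functions and is the same in every $L^r$, $1<r<\infty$ [14].

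The involution $R\Phi_t$ splits $\mathcal K_n$ into the subspaces $\mathcal K_n^\pm$ on which $\Phi_tU=\pm RU$. Evaluating this equation at $z=\mp1$ gives $U(\mp1)=0$. For $U\in\mathcal K_n^-$, the function $(1+z)U/(1-z)$ is therefore in some $L^r$ with $r>1$, and it belongs to $\mathcal K_n^+$. Hence $\dim\mathcal K_n^+\ge\frac12\dim\mathcal K_n$. ∎

### B. The scattering problem

Fix a regular quench. Put $\Theta=q_f/(z|q_f|)$ and $\Sigma=\mathbf H_f/\varepsilon$. In the eigenbasis $e_{1,2}=(1,\pm\Theta)/\sqrt2$ of $\Sigma$,

$$\Phi_t=\begin{pmatrix}c&y\\ \tilde y&-c\end{pmatrix},\qquad y=is\,e^{-2i\varepsilon t},\qquad\tilde y=-is\,e^{2i\varepsilon t}.\tag{9}$$

Let $\psi=\prod_j(\cos k-\cos k_j)$. We consider functions $u$ with $\psi u\in z^{-p}\mathcal H_+$, normed by $\|u\|=\|\psi u\|_{L^2}$. They are holomorphic in the unit disc and may have poles at $\pm k_j$. Put $v=Ru$, and name the components in the basis $e_{1,2}$ according to the velocity:

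$$(\xi,\eta,X,Y)=\begin{cases}(u_1,v_2,v_1,u_2),&\varepsilon'>0,\\ (v_1,u_2,u_1,v_2),&\varepsilon'<0.\end{cases}\tag{10}$$

Since $v=Ru$ and $\varepsilon'$ is odd, all four have even modulus in $k$. Take one row of $v=\Phi_tu$ and one row of $u=\Phi_tv$. For either sign of $\varepsilon'$, the equation $v=\Phi_tu$ is then equivalent to

$$cX=\xi-y\eta,\qquad cY=\tilde y\xi-\eta .\tag{11}$$

Dropping the oscillating terms gives the time-independent problem

$$cX=\xi,\qquad cY=-\eta .\tag{12}$$

Equivalently, $v=Gu$, where $G=\operatorname{diag}(1/c,-c)$ for $\varepsilon'>0$ and $G=\operatorname{diag}(c,-1/c)$ for $\varepsilon'<0$. By a *solution* of (11) or (12), we mean such a $u$ with $\xi,\eta$ square integrable near each $k_j$.

**Lemma 2.** *Each $k_0\notin Z_0$ is the center of a complex disc on which $\xi$ and $\eta$ are holomorphic and bounded by $C\|u\|$. The disc and $C$ are the same for all solutions of (12), and of (11) with $\operatorname{Re}t\ge0$ and $|\operatorname{Im}t|\le1$.*

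*Proof.* Let $\varepsilon'(k_0)>0$; otherwise exchange the two half-discs. The frame, $c$, $s$ and $\varepsilon$ are analytic near $k_0$. Thus $\psi\xi$ and $\psi Y$ continue to $\operatorname{Im}k>0$, where $\tilde y$ is bounded uniformly in $t$. Likewise, $\psi\eta$ and $\psi X$ continue to $\operatorname{Im}k<0$, where $y$ is bounded.

The equations $\psi\xi=c\psi X+y\psi\eta$ and $\psi\eta=\tilde y\psi\xi-c\psi Y$ continue $\psi\xi$ and $\psi\eta$ to the opposite half-discs. By Morera's theorem, both are holomorphic on the whole disc. The Hardy norm controls the area $L^2$ norm, so both are $O(\|u\|)$ on a smaller disc.

If $k_0$ is critical, both vanish there because $\xi,\eta\in L^2$. The maximum principle then bounds $\xi$ and $\eta$. ∎

Let a subscript $j$ denote the value at $k_j$, and put $\gamma_j=[\tan(k_j/2)/|c'_j|]^{1/2}$. Define the amplitudes $a,b\in\mathbb C^p$ of a solution by

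$$(a_j,b_j)=\gamma_j\begin{cases}(\eta_j,\,-is_j\xi_j),&\chi_j=+1,\\(-is_j\xi_j,\,\eta_j),&\chi_j=-1.\end{cases}\tag{13}$$

**Lemma 3.** *For every solution of (12), $u/(1+z)$ is square integrable near $k=\pi$, and $|a|=|b|$.*

*Proof.* Near $\pi$ we have $G=\sigma_1+O(|k-\pi|)$. With $U=\psi u$, the equation $Ru=Gu$ gives
$$z^{-1}U(1/z)-U(z)\in(1+z)L^2 .$$
The first term has no frequencies $\ge p$. Projecting onto those frequencies shows that $U=U_0+(1+z)U_1$, with $U_0$ constant and $U_1\in L^2$. Substituting back gives $2U_0\in(1+z)L^2$, so $U_0=0$.

Let $u^*(z)=\overline{u(\bar z)}$. On the circle, $v^\dagger=z\,u^{*T}\sigma_1$. Hence
$$F=\tan(k/2)\,v^\dagger u=\tan(k/2)\,\frac{|\xi|^2-|\eta|^2}{c}$$
is real, continues holomorphically into the disc, and vanishes at $z=0$. It is of Hardy class $H^1$ away from its simple poles at $\pm k_j$. The residue at each of these poles is $\chi_j\gamma_j^2(|\xi_j|^2-|\eta_j|^2)=|b_j|^2-|a_j|^2$.

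Cauchy's theorem gives $\mathrm{P.V.}\int F\,dk=2\pi i(|b|^2-|a|^2)$. The left side is real, so both sides vanish. ∎

We call the quench *resonant* if (12) has a nonzero solution in $\mathcal H_+$, which we call a bound state. By Lemmas 2 and 3, bound states are exactly the nonzero solutions with $a=0$.

**Lemma 4.** *There is $\tau>0$ with the following property. Let $u_n$ solve (11) at times $t_n$, with $\|u_n\|=1$, $\operatorname{Re}t_n\to\infty$ and $|\operatorname{Im}t_n|\le\tau$. Along a subsequence, $\psi u_n$ converges weakly to $\psi u$, where $u$ is a nonzero solution of (12). The amplitudes converge as well.*

*Proof.* Take a weakly convergent subsequence. By Lemma 2 and Montel's theorem, $\xi_n$ and $\eta_n$ converge locally uniformly on each disc. On one open half-disc $y\to0$, and on the other $\tilde y\to0$. The limit therefore satisfies each equation of (12) on a half-disc, and hence on its diameter.

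Suppose $u=0$. Then $\xi_n,\eta_n\to0$ locally uniformly off $Z_0$. Since $\psi/c$ is bounded, (11) shows that $U_n=\psi u_n\to0$ in $L^2$ away from $Z_0$.

Near a point of $Z_0$, choose a continuous cutoff $\rho$ on whose support $c\ne0$. Then
$$\int\rho^2\,(RU_n)^\dagger\Sigma U_n\,dk\to0,$$
because a Hankel form with continuous symbol is compact. But $RU_n=\Phi_{t_n}U_n$, and (9) gives
$$\operatorname{Re}\,(\Phi_tU)^\dagger\Sigma U=[c+O(\operatorname{Im}t)]\,|U|^2 .$$
For small $\tau$, this forces $\rho U_n\to0$. Finitely many cutoffs cover $Z_0$, which contradicts $\|u_n\|=1$. ∎

## VI. Results and discussion

### A. The secular equation

Put $E=\operatorname{diag}(\chi_1\varepsilon_1,\dots,\chi_p\varepsilon_p)$.

**Theorem 1.** *For a regular, nonresonant quench, there are $t_0,\tau>0$, a unitary $p\times p$ matrix $S$, and matrices $S_t$ such that, for $t>t_0$,*

$$\mathcal M(t)=0\iff\det\big(1-e^{2iEt}S_t\big)=0 .\tag{14}$$

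*The function $S_t$ is holomorphic on the half-strip $\operatorname{Re}t>t_0$, $|\operatorname{Im}t|<\tau$, and $S_t\to S$ uniformly as $\operatorname{Re}t\to\infty$. The matrix $S$ is determined by the relation $b=Sa$ on solutions of (12). If $p=0$, then $\mathcal M$ has no zeros beyond $t_0$.*

*Proof.* *Existence of solutions.* Let $\psi u\in\mathcal K_p^+$. The proof of Lemma 2 shows that $\psi\xi$ and $\psi\eta$ are holomorphic at $k_j$, and (11) gives $\psi\eta=\tilde y\,\psi\xi$ there. The $p$ linear conditions $(\psi\xi)(k_j)=0$ therefore make $u$ a solution. By Lemma 1, the solutions of (11) form a space of dimension at least $p$.

*Convergence.* For large $\operatorname{Re}t$, all solutions obey $\|u\|\le C|a|$. Otherwise Lemma 4 would produce a bound state. So $u\mapsto a$ is a bijection onto $\mathbb C^p$, and $b=S_ta$ defines $S_t$.

Fix $a$. By Lemma 4, every limit point of the corresponding solutions solves (12) with the same $a$. Nonresonance makes that solution unique. Hence $S_t\to S$, and $S$ is unitary by Lemma 3.

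*Holomorphy.* The same count gives $\dim\mathcal K_p^+=2p$ throughout the half-strip. This space is the kernel of the holomorphic family $\Phi_t-R$. The family has closed range, since one of its compressions is a Fredholm Toeplitz operator. Thus $\mathcal K_p^+$ has local holomorphic bases.

By the uniform bounds of Lemma 2, the values and derivatives of $\psi\xi$ and $\psi\eta$ at $k_j$ are holomorphic in $t$. The $p$ conditions above have constant rank, so $S_t$ is holomorphic.

*Zeros.* By Lemma 1, $t\in\mathcal Z$ exactly when (11) has a nonzero solution with $X,Y\in L^2$. Since $y_j\tilde y_j=1$, this requires precisely that $\eta_j=\tilde y_j\xi_j$ for all $j$. By (13), this condition reads $a=e^{2iEt}b$. So the determinant in (14) vanishes exactly on $\mathcal Z$, also for complex $t$ in the half-strip. ∎

### B. Zeros per cusp

Let $\nu$ be the limit, as $T\to\infty$, of the number of zeros of $\mathcal M$ in $[0,T]$ divided by $T$.

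**Theorem 2.** *Suppose in addition that the $\varepsilon_j$ are rationally independent. Then $\nu$ exists, and*

$$\nu=\frac1\pi\int\sum_{l=1}^p\big|w_l^\dagger Ew_l\big|\,dV .\tag{15}$$

*Here $V$ is a uniformly distributed diagonal unitary matrix, and the $w_l$ are orthonormal eigenvectors of $VS$. Moreover,*

$$\frac1\pi\Big|\sum_j(-1)^j\varepsilon_j\Big|\le\nu\le\nu_{\rm cusp}.\tag{16}$$

*The equality $\nu=\nu_{\rm cusp}$ holds exactly when $S_{jl}=0$ for all $j,l$ of opposite parity.*

*Proof.* Let $P(V)=\det(1-VS)$. Let $n_V$ count the zeros of $t\mapsto P(e^{2iEt}V)$ in $(0,1)$. Call $V$ good if all zeros in $[0,1]$ are simple and interior.

The polynomial $P$ is affine in each $V_j$, hence squarefree, and $P(0)=1$. Let $\mathcal D=\sum_jE_{jj}V_j\partial_{V_j}$. An irreducible factor $P_1$ shared by $P$ and $\mathcal DP$ would satisfy $\mathcal DP_1=\lambda P_1$. Its constant term forces $\lambda=0$, which contradicts rational independence.

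The common zeros of $P$ and $\mathcal DP$ on the torus therefore have dimension at most $p-2$. Consequently, the good $V$ form an open set of full measure. The same argument with $E$ replaced by the identity shows that $VS$ has simple spectrum for almost every $V$.

Let $t$ be large and $e^{2iEt}$ close to a good $V$. By Theorem 1 and Rouché's theorem, $\mathcal Z$ has exactly one point near each of the $n_V$ predicted times. That point is real, since $\mathcal Z$ is symmetric under conjugation. So $\mathcal M$ has exactly $n_V$ zeros in $(t,t+1)$.

For arbitrary $V$, Rouché's theorem and compactness bound this number uniformly, because $P(e^{2iEt}V)$ never vanishes identically. Equidistribution of $e^{2iEt}$ now gives $\nu=\int n_V\,dV$.

The eigenphases $\vartheta_l$ of $e^{2iEt}VS$ obey $\dot\vartheta_l=2w_l^\dagger Ew_l$. Averaged over a common phase of $V$, the mean number of times that $\vartheta_l$ meets $2\pi\mathbb Z$ is $\int_0^1|\dot\vartheta_l|\,dt/2\pi$. This proves (15).

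Finally,
$$|\operatorname{tr}E|\le\sum_l|w_l^\dagger Ew_l|\le\operatorname{tr}|E| .$$
The right inequality is an equality exactly when each $w_l$ is supported on indices with a single value of $\chi_j$. This holds for almost every $V$ exactly when $S$ commutes with $\operatorname{diag}(\chi_j)$. ∎

The lower bound in (16) is the mean drift of the dynamical topological order parameter of Ref. [2], whose jumps carry the signs $\chi_j$. The two bounds thus count the cusps with and without signs.

*Singly critical phase.* The late zeros are $t_n=(n\pi+\varphi)/\varepsilon_1+o(1)$, with a constant $\varphi$ fixed by $S$. There is exactly one zero per cusp.

*Doubly critical phase.* Put $\varrho=|S_{11}|=|S_{22}|\le1$ and $\omega_\pm=|\varepsilon_1\pm\varepsilon_2|$. Since $S_{22}=\bar S_{11}\det S$, the limiting secular equation is

$$\cos(\omega_-t+\varphi_-)=\varrho\cos(\omega_+t+\varphi_+),\tag{17}$$

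with constant phases $\varphi_\pm$. For $\varrho<1$, the average $\int n_V\,dV$ is the mean over angles $A,B$ of
$$\delta(\cos A-\varrho\cos B)\,|\omega_-\sin A-\varrho\,\omega_+\sin B| .$$
Integrating over $A$ gives

$$\nu=\frac1{\pi^2}\int_0^\pi\max\Big\{\omega_-,\ \frac{\varrho\,\omega_+\sin B}{\sqrt{1-\varrho^2\cos^2B}}\Big\}\,dB\ \le\ \frac{\max\{\omega_-,\varrho\,\omega_+\}}{\pi}.\tag{18}$$

Zeros and cusps have equal rates only if $\varrho=1$. If $\varrho\le\omega_-/\omega_+$, the zeros lock to the beat frequency, and $\nu=\omega_-/\pi$. If $\varrho$ is close to $1$, the deficit is small and can be missed in a short time window such as that of Ref. [5].

*Triply critical phase.* The rates agree exactly when the middle channel decouples from the other two.

### C. Resonances are exceptional

**Proposition 2.** *Fix $\alpha$, $\beta$ and $h_f$.*

*(i) If $\varepsilon$ is monotone on $(0,\pi)$, only countably many $h_i\in I$ are resonant. This applies to all sufficiently large $h_f$.*

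*(ii) Let $h_f\in I$. Among the $h_i$ for which $c>0$ on $Z_0$, only countably many are resonant. For all exponents, this condition holds as $h_i$ moves away from $h_f$ up to slightly beyond the onset of DQPTs. If $\alpha\le\beta$, it holds for every $h_i<h_f$.*

The proof is in Appendix A.

### D. Breakdown of the one-to-one correspondence

The following family shows that the deficit in (16) can be as large as possible. It reverses the quenches of Ref. [3] and has the same critical momenta.

**Theorem 3.** *Let $\alpha=\beta\in(1,3)$ and $h_f=0$. There is $h_d\in(0,1)$ with the following properties.*

*(a) For $h_i<h_d$, we have $p=0$, and $\mathcal M(t)>0$ at all times.*

*(b) For $h_d<h_i<1$, we have $p=2$. Close to $h_d$, the quench is regular and nonresonant, and $\varrho=O(\sqrt{h_i-h_d})$.*

*(c) As $h_i\downarrow h_d$ outside a countable set, $\nu$ lies between two positive multiples of $\sqrt{h_i-h_d}$, whereas $\nu_{\rm cusp}$ has a positive limit.*

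The proof is in Appendix B. In this family, zeros and cusps appear at the same dynamical critical point. The rate of cusps jumps there, while the rate of zeros rises continuously.

## VII. Conclusion

The late-time zeros of the SOP are governed by the same energies as the cusps of the return rate, but the critical modes scatter into one another at the end of the string. With one critical momentum, this only shifts the zeros. With several, it removes zeros, and it can remove almost all of them. There is thus an exact connection, although it is not the one-to-one correspondence suggested in Ref. [5].

Some questions remain open. We characterize $S$ through (12), but we have no closed form for it, and we do not determine the decaying envelope of $\mathcal M$. Outside the regimes of Proposition 2, nonresonance remains a hypothesis. That proposition also does not decide any individual value of $h_i$, and we have not evaluated $\varrho$ for the particular quenches plotted in Ref. [5].

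## Appendix A: Proof of Proposition 2

**Part (i).** Let $u$ and $\hat u$ be bound states for the initial fields $h$ and $\hat h$. By Lemma 3, $\tan(k/2)\,\hat v^\dagger u$ is an $H^1$ function that vanishes at $z=0$, so its integral is zero. The same holds with $u$ and $\hat u$ exchanged. Subtracting the conjugate of the second identity from the first and using (12) gives

$$\int_{-\pi}^{\pi}\tan\frac k2\,\operatorname{sgn}(\varepsilon')\,(c-\hat c)\,\big(\overline{\hat X}X+\overline{\hat Y}Y\big)\,dk=0 .\tag{A1}$$

Suppose uncountably many $h\ne h_f$ are resonant, and choose a normalized bound state for each. Since $L^2$ is separable, some pair $(h,u)$ is a limit of other pairs $(\hat h,\hat u)$.

Divide (A1) by $h-\hat h$ and pass to the limit. The factor $c-\hat c$ is replaced by
$$\partial_hc=\frac{(h_f-h)\Delta^2}{|q_i|^3|q_f|},$$
whose zero at $\pi$ cancels the pole of the tangent. For monotone $\varepsilon$, the resulting weight has one sign. Hence $X=Y=0$ and $u=0$, a contradiction.

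For the last claim, note that on $(0,\pi)$

$$(\varepsilon^2)'/8=(h_f-J)|J'|+\Delta\Delta' .\tag{A2}$$

The ratio $\Delta\Delta'/|J'|$ is bounded below. It is positive near $0$, by the small-$k$ expansion of $\Delta$, and it has a finite limit at $\pi$. So $\varepsilon'>0$ for large $h_f$.

**Part (ii).** We use two standard facts [14,15].

- A Toeplitz operator with piecewise continuous matrix symbol, on a smooth closed contour, is Fredholm on $L^2$ if the segment joining the one-sided limits at each point consists of invertible matrices.
- For a holomorphic Fredholm family on a connected domain, the kernel dimension equals its minimum outside a discrete set.

Let $h_0$ be a regular value satisfying the hypothesis. Since $N$ is affine in $h_i$, we have $c>0$ on $Z_0$ for all $h$ between $h_f$ and $h_0$. Continue $c$ and $G$ holomorphically in $h$ to a thin neighborhood of this segment, using $|q_i|=[(J-h)^2+\Delta^2]^{1/2}$.

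For $\operatorname{Im}h>0$, the function $N$ has no real zeros. The jumps of $G$ lie in $Z_0$, where $\operatorname{Re}c>0$, so the first fact applies. Hence $T(G)$ is Fredholm on the upper half of the neighborhood and near $h_f$. At $h=h_f$ we have $G=\Sigma$, and $T(\Sigma)$ is invertible because $\Theta$ has winding number zero. By the second fact, $T(G)$ is injective at some points with $\operatorname{Im}h>0$ arbitrarily close to $h_0$.

The zeros of $c$ move at the nonzero speed $(J-h_f)/N'$ as $h$ varies. Deform the circle near each $\pm k_j$ to the side opposite to the one that the zero enters for $\operatorname{Im}h>0$. Call the new contour $\Gamma$. The operator $T_\Gamma(G)$ is holomorphic and Fredholm on a full neighborhood of $h_0$.

For $\operatorname{Im}h>0$, the symbol $G$ is holomorphic and invertible between the two contours. The relation $v=Gu$ then continues kernel elements from either contour to the other. So $T_\Gamma(G)$ is injective somewhere near $h_0$, and hence on a punctured neighborhood of $h_0$.

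For real $h$ near $h_0$, a bound state is holomorphic near $\pm k_j$ by Lemma 2. It would therefore lie in the kernel of $T_\Gamma(G)$. Thus resonant values are isolated among the regular ones, and so they are countable.

It remains to check the hypothesis in the two stated cases. At the onset of DQPTs, $N\ge0$, so $N'=0$ at every zero of $N$. Equation (5) and $J'<0$ give $\varepsilon'\ne0$ there. Hence $c>0$ on $Z_0$, and this is an open condition.

Now let $\alpha\le\beta$ and $h_i<h_f$. Write $\Delta_\alpha$ for the pairing function with exponent $\alpha$. Lewis [16] proved that $\mathrm{Li}_\alpha$ maps the disc univalently onto a convex domain. So $\Delta_\alpha/(J-h_i)$ has positive derivative wherever $J>h_i$.

The ratio $\Delta/\Delta_\alpha$ is nondecreasing in $k$. This follows from (2), because $d\mu_\beta/d\mu_\alpha$ is nonincreasing in $w$, while $\partial_x\ln(1-2xw+w^2)^{-1}$ is increasing in $w$. Therefore $\Delta'(J-h_i)>-\Delta|J'|$ wherever $J>h_i$.

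Where $c\le0$, we have $h_i<J<h_f$ and $\Delta^2\le(h_f-J)(J-h_i)$. Together these give $\Delta\Delta'>-(h_f-J)|J'|$, so $\varepsilon'>0$ there by (A2). ∎

## Appendix B: Proof of Theorem 3

**Critical momenta.** Here $q_f=L(z):=\mathrm{Li}_\alpha(z)/\zeta(\alpha)=zg(z)$, with $g(z)=\int_0^1 d\mu_\alpha/(1-wz)$. Also,
$$N=|L|^2\,[1-h_i\operatorname{Re}(1/L)] .$$

The function $-1/L$ maps the upper half-plane into itself. It is real on $(-\infty,1)$, apart from its pole at $0$, and it is not real on the cut. Its Nevanlinna representation therefore consists of terms in $1$, $z$ and $1/z$, together with a positive mixture of the functions $1/(\lambda-z)$, $\lambda>1$. On the circle,
$$\operatorname{Re}\frac1{\lambda-z}=\frac1{2\lambda}+\frac{\lambda^2-1}{2\lambda(\lambda^2-2\lambda x+1)} .$$
It follows that $\operatorname{Re}(1/L)$ has strictly negative second derivative in $x$.

This function equals $1$ at $k=0$ and $1/J(\pi)<0$ at $k=\pi$. It exceeds $1$ at small $k$, because $\Delta^2=o(1-J)$ when $\alpha<3$. So it has a single nondegenerate maximum $1/h_d>1$, at some $k_*\in(0,\pi)$.

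This gives the stated values of $p$, and $k_2-k_1\asymp\sqrt{h_i-h_d}$. By (5), $\varepsilon'(k_*)\ne0$, so the quench is regular just above $h_d$.

**A positivity inequality.** The function $\Theta=g(z)^{1/2}g(1/z)^{-1/2}$ is holomorphic in the upper half of the unit disc. On the diameter, $g(z)>0$ and $-\pi\le\arg g(1/z)\le0$. Hence $\operatorname{Re}\Theta^{\pm1}\ge0$ there. Both $\Theta^{\pm1}$ are bounded, except that $\Theta=O(|z|^{-1/2})$ at the origin.

Write $u=(u_a,u_b)$ in the original basis. On the circle,
$$v^\dagger\Sigma u=z\,\Omega,\qquad\Omega=\Theta\,u_au_a^*+\Theta^{-1}u_bu_b^* .$$
Suppose that $\Omega$ has no pole on the upper arc, and that $u/(1+z)\in L^2$ near $\pi$. We deform the arc to the diameter, on which $u^*=\bar u$. This gives

$$\operatorname{Re}\int_0^\pi\tan\frac k2\;v^\dagger\Sigma u\,dk=-\int_{-1}^1\frac{1-z}{1+z}\,\operatorname{Re}\Omega\;dz\le0 .\tag{B1}$$

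The Hölder vanishing at $\pi$ in Lemma 1 also suffices for this deformation.

**Part (a).** For $u\in\mathcal K_0^+$ and real $t$, Eq. (9) gives $\operatorname{Re}v^\dagger\Sigma u=c|u|^2$. Since $c>0$, Eq. (B1) forces $u=0$. By Lemma 1, $\mathcal M(t)\neq0$.

**Part (b).** We claim that, for $h_i$ just above $h_d$, all solutions of (12) satisfy

$$\|u\|\le C\big(|\xi(k_1)|+|\eta(k_2)|\big),\tag{B2}$$

with $C$ independent of $h_i$.

Suppose not, and take normalized counterexamples with $h_i\downarrow h_d$. The ratios $(c/\psi)^{\pm1}$ stay bounded. Lemma 2 holds uniformly on a fixed disc around $k_*$, because $\psi\xi$ and $\psi\eta$ vanish at both $k_1$ and $k_2$.

The proof of Lemma 4 then applies, with the identity
$$v^\dagger\Sigma u=c\,(|X|^2+|Y|^2)$$
used near $Z_0$. It yields a nonzero solution of (12) at $h_d$, with $\psi=(\cos k-\cos k_*)^2$ and $\xi(k_*)=\eta(k_*)=0$.

For this solution, $v^\dagger\Sigma u=(|\xi|^2+|\eta|^2)/c$ has no pole at $k_*$, since $c$ has exactly a double zero there. The first step of the proof of Lemma 3 gives the required behavior at $\pi$. As $c\ge0$, Eq. (B1) forces $X=Y=0$. This contradiction proves (B2).

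Here $\chi_1=-1$ and $\chi_2=+1$, so $a_1\propto\xi(k_1)$ and $a_2\propto\eta(k_2)$. Thus (B2) excludes bound states. For the solution with $a=(1,0)$, we have $\eta(k_2)=0$. Lemma 2 and (B2) then give
$$\varrho=\frac{|\eta(k_1)|}{|\xi(k_1)|}\le\frac{C(k_2-k_1)\|u\|}{|\xi(k_1)|}\le C'(k_2-k_1).$$

**Part (c).** Since $\varepsilon'(k_*)\ne0$, we have $\omega_-\asymp k_2-k_1$. The ratio $\varepsilon_1/\varepsilon_2$ is analytic in $h_i$, differs from $1$, and tends to $1$ at $h_d$. It is therefore irrational outside a countable set. Equations (16) and (18) now give $\nu\asymp\sqrt{h_i-h_d}$, while $\nu_{\rm cusp}\to2\varepsilon(k_*)/\pi>0$. ∎
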